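\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The optimal exponent in the quantitative Obata Theorem}
\author{Claude}
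\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an essentially non-branching $\CD(N-1,N)$ space, consider a normalized function with zero mean whose energy exceeds the Lichnerowicz bound by $\delta$. We show that it lies within $C(N)\delta^{\min\{1/2,1/N\}}$, in $L^2$, of the normalized cosine of the distance from a point. The exponent is optimal for every $N>1$, which answers a question of Cavalletti, Mondino and Semola. If the distance is replaced by a suitable $1$-Lipschitz function, the exponent becomes $1/2$, with a dimension-free constant for $N\ge2$. On $\RCD$ spaces the optimal rate also holds in $W^{1,2}$ and, for eigenfunctions, in $L^\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

A positive lower bound on the Ricci curvature keeps the first eigenvalue $\lambda_1$ of the Laplacian away from zero. The sharp form of this principle is classical.

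\begin{theorem}[Lichnerowicz \cite{Li}, Obata \cite{Ob}]
A closed Riemannian $N$-manifold with $\mathrm{Ric}\ge N-1$ has $\lambda_1\ge N$, and only the unit sphere attains equality.
\end{theorem}

On the sphere with its normalized volume, the first eigenfunctions of unit norm are the functions $\sqrt{N+1}\cos\sfd_P$, where $\sfd_P$ is the distance from a point $P$. This paper determines the rate at which almost optimal functions on other spaces approach this shape.

We work with the curvature-dimension condition of Lott--Villani \cite{LV} and Sturm \cite{St}. Throughout, $N>1$ is real and $(X,\sfd,\mm)$ is an essentially non-branching (e.n.b., see \cite{RS}) $\CD(N-1,N)$ space, where $\mm$ is a probability measure with full support. Among these spaces are convex domains in weighted Riemannian manifolds and reversible Finsler manifolds with the corresponding curvature bound, as well as all $\RCD(N-1,N)$ spaces. We write $|\nabla u|$ for the slope of a Lipschitz function and $\|\cdot\|_p$ for the norm of $L^p(\mm)$. We call $u$ \emph{admissible} if it is Lipschitz, $\int u\,d\mm=0$ and $\|u\|_2=1$. Its \emph{deficit} is
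\[
\delta=\delta(u):=\int_X|\nabla u|^2\,d\mm-N\ \ge 0 .
\]

Cavalletti, Mondino and Semola \cite{CMS} proved that $\pi-\diam X\le C(N)\delta^{1/N}$, and that for some $P\in X$
\begin{equation}\label{eq:CMS}
\|u-\sqrt{N+1}\cos\sfd_P\|_2\le C(N)\,\delta^{1/(6N+4)} .
\end{equation}
The exponent in their diameter bound is optimal. They left open the best exponent in \eqref{eq:CMS}, and suggested that it might be of order $1/N$. Our main result gives its exact value. Set
\[
\kappa:=\sqrt{N+1},\qquad \eta:=\min\Big\{\frac12,\frac1N\Big\}.
\]

\begin{theorem}[Sharp quantitative Obata Theorem]\label{thm:main}
For every $N>1$ there is $C(N)>0$ such that the following holds. For every admissible function $u$ on an e.n.b.\ $\CD(N-1,N)$ space there is a point $P$ with
\begin{equation}\label{eq:main}
\|u-\kappa\cos\sfd_P\|_2\le C(N)\,\delta^{\eta}.
\end{equation}
If $\delta\le1$, the same bound holds for $\||\nabla u|-\kappa\sin\sfd_P\|_2$.

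For no $N>1$ can $\eta$ be replaced in \eqref{eq:main} by a larger exponent. For integer $N\ge2$ this remains true if one considers only first eigenfunctions of smooth metrics on $\mathbb S^N$ with sectional curvature at least $1$.
\end{theorem}

The exponent depends on $N$ only because distances are measured from a single point. The next statement separates the two sources of error.

\begin{theorem}\label{thm:two}
Let $u$ be an admissible function on an e.n.b.\ $\CD(N-1,N)$ space.
\begin{enumerate}
\item[(i)] There is a $1$-Lipschitz function $\theta:X\to[0,\pi]$ such that, with an absolute constant $C_0$,
\[
\|u-\kappa\cos\theta\|_2\le C_0\frac{\sqrt N}{N-1}\,\delta^{1/2}.
\]
The exponent $1/2$ is optimal for every $N>1$.
\item[(ii)] There are a $1$-Lipschitz function $\theta:X\to[0,\pi]$ and points $P,P'\in X$ such that
\[
\|u-\kappa\cos\theta\|_2\le C(N)\delta^{1/2},\qquad \|\theta-\sfd_P\|_\infty\le C(N)\delta^{\eta},
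\]
\[
\|\sfd_P+\sfd_{P'}-\pi\|_\infty\le C(N)\delta^{1/N}.
\]
\end{enumerate}
\end{theorem}

For $N\ge2$ the bound in (i) is at most $2C_0(\delta/N)^{1/2}$, so it depends only on the relative deficit $\delta/N$. When the Laplacian is linear, (ii) gives the optimal rate in stronger norms.

\begin{theorem}\label{thm:RCD}
Let $u$ be an admissible function with $\delta\le1$ on an $\RCD(N-1,N)$ space. Then there is a point $P$ with
\[
\|u-\kappa\cos\sfd_P\|_{W^{1,2}}\le C(N)\,\delta^\eta .
\]
If $u$ is an eigenfunction of the Laplacian, with eigenvalue $N+\delta$, then also
\[
\|u-\kappa\cos\sfd_P\|_\infty\le C(N)\,\delta^\eta .
\]
The first exponent is optimal for all $N>1$, and the second is optimal for $N\ge2$.
\end{theorem}

Besides \cite{CMS}, the following results are the closest to ours.
\begin{itemize}
\item The diameter estimate on manifolds goes back to B\'erard--Besson--Gallot \cite{BBG}. The equality case on $\RCD$ spaces is due to Ketterer \cite{Ke}.
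\item Bertrand \cite{Be}, after Petersen \cite{Pe}, showed that on closed manifolds a first eigenfunction is uniformly close to some $\kappa\cos\sfd_P$ when $\lambda_1$ is close to $N$. Theorem \ref{thm:RCD} gives the optimal rate in this statement.
\item Fathi--Gentil--Serres \cite{FGS}, for eigenfunctions on $\RCD$ spaces, and Fathi--Violo \cite{FV}, for almost optimal functions on e.n.b.\ $\CD$ spaces, obtained sharp rates for the \emph{law} $u_\sharp\mm$. Those estimates do not compare $u$ with a distance function on $X$.
\end{itemize}
As in \cite{CMS}, we assume that the space is essentially non-branching, and we do not remove this hypothesis. It enters only through the localization theorem and the L\'evy--Gromov inequality.

\subsection*{An overview of the proof}

Following \cite{CMS}, we localize $\mm$ along the transport rays of $u$. On a typical ray, $u$ is close to a multiple of a sine, and the difficulty is to show that the amplitude is almost the same on all rays. In \cite{CMS} this is done with a Poincar\'e inequality on a small ball around a pole, and the choice of its radius costs a large part of the exponent.

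We read the amplitude from $\sqrt{u^2+|\nabla u|^2}$ instead, a quantity that does not refer to the rays. Proposition \ref{prop:amp} shows that it equals $\kappa$ up to an $L^2$ error $O(\delta^{1/2})$. Its near constancy for eigenfunctions on $\RCD$ spaces was derived from the Bochner inequality in \cite{FGS}. We obtain it for all $u$, with no linear structure, from the remainder in the P\'olya--Szeg\H o inequality \cite{BM,MS,NV}. The reduction to the model space by rearrangement is also the method of \cite{FV}.

The second ingredient is to centre each ray at the maximum of its density, rather than measure from an endpoint. In this coordinate all squared errors are linear in the deficit of the ray (Proposition \ref{prop:1d}). They can therefore be integrated over all rays, and none has to be discarded. The power $1/N$ appears only at the end, because the amounts $\eps_q$ by which the lengths of the rays fall short of $\pi$ are controlled in $L^N$.

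For Theorem \ref{thm:two}(i) we align the centres of the rays by applying the spectral gap inequality to a function of the Kantorovich potential. This idea comes from the work of Mai and Ohta \cite{MO} on the Bakry--Ledoux inequality. The uniform bounds in (ii) follow from an iteration over dyadic distances from the pole.

\section{Background material}\label{sec:back}

We denote by $C_0$ absolute constants, and by $C,c$ positive constants depending only on $N$. All of them may change from line to line.

\subsection{Consequences of the curvature-dimension condition}

The model space is $J:=[-\pi/2,\pi/2]$ with the probability measure $\mm_N=h_N\,dt$, where $h_N$ is proportional to $\cos^{N-1}$. Its Neumann eigenvalues are $j(j+N-1)$ for $j\ge0$, and the $j$-th eigenfunction is a polynomial of degree $j$ in $\sin t$. For $j=1$ the normalized eigenfunction is $\kappa\sin t$. Put $V(r):=\mm_N([-\pi/2,-\pi/2+r])$. Then $V(\pi-r)=1-V(r)$, and $V(r)/r^N$ is nonincreasing.

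The space $X$ is compact and geodesic, with $\diam X\le\pi$. The Bishop--Gromov inequality \cite{St} gives
\begin{equation}\label{eq:BG}
\mm(B_r(x))\ge V(r)\ge c\,r^N\qquad(x\in X,\ 0\le r\le\pi).
\end{equation}
The Lichnerowicz inequality $\int|\nabla f|^2d\mm\ge N\int f^2d\mm$ holds for Lipschitz $f$ with zero mean \cite{CM17b}. Let $\Per(E)$ be the infimum of $\liminf_n\int|\nabla f_n|\,d\mm$ over Lipschitz functions $f_n\to\chi_E$ in $L^1$. The L\'evy--Gromov inequality \cite{CM17a,CM18} states that
\begin{equation}\label{eq:LG}
\mm(E)=\mm_N([t,\pi/2])\quad\Longrightarrow\quad\Per(E)\ge h_N(t).
\end{equation}

The next lemma is essentially \cite[Proposition 5.1]{CMM}. We include its short proof.

\begin{lemma}\label{lem:anti}
If $\sfd(o,x)\ge\pi-\eps$ and $\sfd(o,y)\ge\pi-\eps$, then $\sfd(x,y)\le6N\eps$.
\end{lemma}

\begin{proof}
We may assume $\eps\le\pi/4$ and $x\ne y$. Let $r=\min\{\sfd(x,y)/2,\pi/4\}$, so that $\sfd(x,y)\le4r$. The open balls $B_r(x)$, $B_r(y)$ and $B_{\pi-\eps-r}(o)$ are disjoint. By \eqref{eq:BG}, $2V(r)\le V(r+\eps)\le(1+\eps/r)^NV(r)$. Hence $r\le N\eps/\log2$.
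\end{proof}

\subsection{Localization}

A \emph{$\CD(N-1,N)$ density} on a compact interval $I$ is a continuous probability density $h$, positive in the interior of $I$, such that $W=h^{1/(N-1)}$ satisfies $W''+W\le0$ in distributions. In particular $h$ is log-concave and has a unique maximum point.

We use the localization theorem of Cavalletti and Mondino, which extends the Riemannian result of Klartag \cite{Kl}.

\begin{theorem}[{\cite[Sections 3--5]{CM17a}}]\label{thm:loc}
Let $u$ be admissible. There are a function $\phi$ maximizing $\int u\phi\,d\mm$ among $1$-Lipschitz functions, and a measurable set $\cT$, with the following properties.
\begin{enumerate}
\item[(a)] $u=0$ almost everywhere outside $\cT$.
\item[(b)] On $\cT$, the relation $|\phi(x)-\phi(y)|=\sfd(x,y)$ is an equivalence relation. Up to a negligible set, its classes are geodesic segments.
\item[(c)] The restriction of $\mm$ to $\cT$ disintegrates into probability measures $\mm_q$ concentrated on the classes. For almost every $q$, the measure $\phi_\sharp\mm_q$ has a $\CD(N-1,N)$ density and $\int u\,d\mm_q=0$.
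\end{enumerate}
\end{theorem}

We regard each point outside $\cT$ as a degenerate class carrying a Dirac mass. Then $\mm=\int_Q\mm_q\,d\qq(q)$, with $\qq$ a probability measure. We call $X_q:=\operatorname{supp}\mm_q$ a \emph{ray}, and disregard a $\qq$-negligible set of rays. On each ray $\phi$ is an isometry onto an interval, possibly a point, and $\int u\,d\mm_q=0$.

The rays are oriented, in the sense that
\begin{equation}\label{eq:orient}
\int u\,\Psi(\phi)\,d\mm_q\ge0\qquad\text{for every bounded nondecreasing }\Psi .
\end{equation}
To see this, let $\Pi$ be an $L^1$-optimal plan from $u^+\mm$ to $u^-\mm$. It is concentrated on pairs $(x,y)\in\cT\times\cT$ with $\phi(x)-\phi(y)=\sfd(x,y)$. Let $E$ be the intersection of $\{\phi>s\}$ with a measurable union of classes. By (b), $y\in E$ implies $x\in E$ for such pairs. Hence $\int_Eu\,d\mm=\Pi(E\times X)-\Pi(X\times E)\ge0$. It follows that, for almost every $q$, we have $\int_{\{\phi>s\}}u\,d\mm_q\ge0$ for all rational $s$, and then for all $s$. Since $\int u\,d\mm_q=0$, this gives \eqref{eq:orient}.

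\section{One dimensional estimates}\label{sec:1d}

In this section $h$ is a $\CD(N-1,N)$ density on $I=[a_-,a_+]$, \emph{centred} in the sense that its maximum point is $0$. We put $I_-=[a_-,0]$ and $I_+=[0,a_+]$. Integrals are taken with respect to Lebesgue measure.

\subsection{Centred densities and a Hardy inequality}

\begin{lemma}\label{lem:shape}
We have $I\subset J$ and $h=k\cos^{N-1}$, where $k$ is nondecreasing on $I_-$, nonincreasing on $I_+$, and $k\le N/|I|$.
\end{lemma}

\begin{proof}
Let $W=h^{1/(N-1)}$. On $(0,\min\{a_+,\pi/2\})$ the function $W'\cos+W\sin$ has derivative $(W''+W)\cos\le0$, and its limit at $0$ is $W'(0^+)\le0$. Thus $W/\cos$ is nonincreasing there. Since $W>0$ inside $I$, this forces $a_+\le\pi/2$. The same argument applies to $I_-$. Finally, the concavity of $W$ gives $1=\int W^{N-1}\ge h(0)|I|/N$, and $k\le k(0)=h(0)$.
\end{proof}

For a Lipschitz function $f$ on $I_\pm$, set $\cD_\pm(f):=\int_{I_\pm}(f'^2-Nf^2)h$.

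\begin{lemma}\label{lem:half}
If $f(0)=0$, then $\cD_+(f)\ge0$. Moreover there is $c_+\in\R$ such that $z=f-c_+\sin$ satisfies
\[
\int_{I_+}(z'^2+Nz^2)h+c_+^2\,\cD_+(\sin)\le C_0\,\cD_+(f).
\]
The same holds on $I_-$.
\end{lemma}

\begin{proof}
Assume $a_+>0$ and write $f=y\sin$. Both $y$ and $y'\sin$ are bounded. Differentiation gives
\[
(f'^2-Nf^2-y'^2\sin^2)\cos^{N-1}=(y^2\sin\cos^N)' .
\]
The function $y^2\sin\cos^N$ is nonnegative and vanishes at $0$, while $k$ is nonnegative and nonincreasing. Multiplying by $k$ and integrating by parts, we obtain
\begin{equation}\label{eq:ground}
\cD_+(f)\ge\int_{I_+}y'^2\sin^2\,h\ \ge0 .
\end{equation}

Let $\ell>0$ be the largest point of $I_+$ with $h(\ell)\ge h(0)/2$. Put $c_+=y(\ell)$ and $\gamma=y-c_+$. From $\int_0^\ell\gamma^2=-2\int_0^\ell t\gamma\gamma'$ we get $\int_0^\ell\gamma^2\le4\int_0^\ell t^2\gamma'^2$, and therefore
\[
\int_0^\ell\gamma^2h\le8\int_0^\ell t^2\gamma'^2h .
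\]
If $\ell<a_+$, then $h(\ell)=h(0)/2$, and log-concavity gives $-h'\ge\ell^{-1}(\log2)\,h$ on $(\ell,a_+)$. Hence
\[
\frac{\log2}{\ell}\int_\ell^{a_+}\gamma^2h\le-\int_\ell^{a_+}\gamma^2h'\le2\int_\ell^{a_+}\gamma\gamma'h ,
\]
and the Cauchy--Schwarz inequality yields $\int_\ell^{a_+}\gamma^2h\le9\int_\ell^{a_+}t^2\gamma'^2h$. Since $t\le\frac\pi2\sin t$, these bounds and \eqref{eq:ground} give $\int_{I_+}\gamma^2h\le C_0\cD_+(f)$.

Now $z'=\gamma'\sin+\gamma\cos$, so $\int_{I_+}z'^2h\le C_0\cD_+(f)$. By \eqref{eq:ground}, $\cD_+$ is a nonnegative quadratic form on the functions vanishing at $0$. Consequently $N\int_{I_+}z^2h\le\int_{I_+}z'^2h$ and
\[
c_+^2\cD_+(\sin)\le2\cD_+(f)+2\cD_+(z)\le C_0\cD_+(f).\qedhere
\]
\end{proof}

\subsection{Stability with linear dependence on the deficit}

We compare $h$ with the model density through three numbers, which all vanish for $h=h_N$:
\begin{equation}\label{eq:abe}
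\alpha:=\kappa^2\int_I\sin\cos\,h,\qquad \beta:=1-\kappa^2\int_I\sin^2h,\qquad\eps:=\pi-|I| .
\end{equation}

\begin{proposition}\label{prop:1d}
Let $f$ be Lipschitz on $I$, with $\int_Ifh=0$ and $\int_{I_\pm}f\sin\,h\ge0$ for both signs. Set
\[
D:=\int_I(f'^2-Nf^2)h,\qquad E:=D+\int_I\big(\sqrt{f^2+f'^2}-\kappa\big)^2h .
\]
Then $D\ge0$, $\beta\ge0$, and
\begin{gather}
N\int_I(f-\kappa\sin)^2h+\int_I(|f'|-\kappa\cos)^2h\le C_0E,\label{eq:1da}\\
N\beta+\alpha^2\le C_0E,\label{eq:1db}\\
\eps^N\le CE.\label{eq:1dc}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Since $f$ has zero mean,
\[
D=\cD_+(f-f(0))+\cD_-(f-f(0))+Nf(0)^2 ,
\]
and all three terms are nonnegative. Let $p_\pm=\int_{I_\pm}h$ and $\beta_\pm=\cD_\pm(\sin)=p_\pm-\kappa^2\int_{I_\pm}\sin^2h$. Then $0\le\beta_\pm\le p_\pm$ and $\beta=\beta_++\beta_-$. We apply Lemma \ref{lem:half} to $f-f(0)$ and absorb $f(0)$ into the remainder. This gives $f=c_\pm\sin+z$ on $I_\pm$, with
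\[
\int_{I_\pm}(z'^2+Nz^2)h+c_\pm^2\beta_\pm\le C_0D .
\]
Pointwise on $I_\pm$ we have $\big|\sqrt{f^2+f'^2}-|c_\pm|\big|\le\sqrt{z^2+z'^2}$. Therefore
\[
p_\pm(|c_\pm|-\kappa)^2\le C_0E .
\]
It follows that $\kappa^2\beta_\pm\le2c_\pm^2\beta_\pm+2p_\pm(|c_\pm|-\kappa)^2\le C_0E$, which is the bound on $\beta$. The second term of \eqref{eq:1da} is controlled by $\big||f'|-\kappa\cos\big|\le|z'|+\big||c_\pm|-\kappa\big|$.

For the first term, $\kappa^2\int_{I_\pm}\sin^2h\le p_\pm$ gives
\[
N\min_{\sigma\in\{-1,1\}}\int_{I_\pm}(f-\sigma\kappa\sin)^2h\le2N\int_{I_\pm}z^2h+2p_\pm(|c_\pm|-\kappa)^2\le C_0E .
\]
The minimum is attained at $\sigma=1$, because $\int_{I_\pm}f\sin\,h\ge0$. This proves \eqref{eq:1da}. Since $f$ has zero mean, we also get
\begin{equation}\label{eq:meansin}
N\Big|\int_I\sin\,h\Big|\le C_0\sqrt E .
\end{equation}

\textbf{Step 2.} Extend $k$ by zero outside $I$. Its derivative $dk$ is a finite measure supported in $I$, nonnegative on $\{t<0\}$ and nonpositive on $\{t>0\}$. Integrating the derivatives of $\cos^N$, $\cos^{N+1}$ and $\sin\cos^N$ against $k$, we find
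\[
N\int_I\sin\,h=\int\cos^N dk,\qquad\alpha=\int\cos^{N+1}dk,\qquad\beta=\int|\sin|\cos^N|dk| .
\]
On $J$ we have $1-\cos\le|\sin|$, so $|\alpha-N\int_I\sin\,h|\le\beta\le\sqrt\beta$. Together with \eqref{eq:meansin}, this completes \eqref{eq:1db}.

\textbf{Step 3.} Since $\eps\le\pi$, in proving \eqref{eq:1dc} we may assume that $E$ is so small, depending on $N$, that $\beta\le1/2$ and $|\int_I\sin\,h|\le1/(4\kappa^2)$. Then $\int_I|\sin|h\ge1/(2\kappa^2)$, and hence
\[
\int_{I_\pm}|\sin|\,h\ge\frac1{8\kappa^2}=:2t_0 .
\]
It follows that $\int_{\{t>t_0\}}h\ge t_0$. Thus $a_+>t_0$ and $k(t_0)\ge2t_0/\pi$. The measure $|dk|$ gives mass at least $k(t_0)$ to $[t_0,a_+]$, so
\[
\beta\ge k(t_0)\sin t_0\,\cos^Na_+\ge c\,(\pi/2-a_+)^N .
\]
In the same way $\beta\ge c(\pi/2+a_-)^N$, and \eqref{eq:1dc} follows.
\end{proof}

\section{The sharp estimate for almost optimal functions}\label{sec:main}

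In this section $u$ is admissible and $\delta=\delta(u)$.

\subsection{Control of the amplitude}

\begin{proposition}\label{prop:amp}
We have $\big\|\sqrt{u^2+|\nabla u|^2}-\kappa\big\|_2^2\le7\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1: rearrangement.} For $s\in[\min u,\max u]$, define $\tau(s)\in J$ by
\[
\mm_N([-\pi/2,\tau(s)])=\mm(\{u\le s\}).
\]
Let $u^*(t):=\inf\{s:\tau(s)\ge t\}$, so that $u^*_\sharp\mm_N=u_\sharp\mm$. Let $\nu:=u_\sharp(|\nabla u|\mm)$. Using the functions $\min\{1,(u-s)^+/\sigma\}$ in the definition of perimeter, we see that
\[
\Per(\{u>s\})\le\liminf_{\sigma\downarrow0}\sigma^{-1}\nu([s,s+\sigma]).
\]
By \eqref{eq:LG} and Lebesgue's differentiation theorem,
\begin{equation}\label{eq:coarea}
\nu\ge h_N(\tau(s))\,ds\qquad\text{on }(\min u,\max u).
\end{equation}
Put $L=\Lip(u)$. We have $\nu\le L\,u_\sharp\mm$, and the absolutely continuous part of $u_\sharp\mm$ has density $h_N(\tau)\tau'$. Also $h_N(\tau)>0$ on $(\min u,\max u)$, because $\mm$ has full support. Hence $\tau'\ge1/L$ almost everywhere. Since $\tau$ is monotone, $u^*$ is $L$-Lipschitz.

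Set $\psi(s):=(u^*)'(\tau(s))$ if $s$ is not an atom of $u_\sharp\mm$ and this derivative exists, and $\psi(s):=0$ otherwise. If $u^*(t)$ is not an atom, then $\tau(u^*(t))=t$. On the preimage of each atom, $u^*$ is constant. Thus $\psi(u^*)=(u^*)'$ almost everywhere, and the pairs $(u,\psi(u))$ and $(u^*,(u^*)')$ have the same law. By \eqref{eq:coarea} and the substitution $s=u^*(t)$,
\[
\int\psi(u)|\nabla u|\,d\mm\ge\int\psi(s)h_N(\tau(s))\,ds=\int|(u^*)'|^2d\mm_N=\int\psi(u)^2d\mm .
\]
Writing $\delta^*:=\int|(u^*)'|^2d\mm_N-N$ and expanding the square, we obtain
\begin{equation}\label{eq:PS}
\big\||\nabla u|-\psi(u)\big\|_2^2\le\delta-\delta^* .
\end{equation}

\textbf{Step 2: the model space.} In this step norms refer to $L^2(\mm_N)$. Write $u^*=a\kappa\sin+z$, with $z$ orthogonal to $1$ and to $\sin$. Then
\[
a^2+\|z\|^2=1,\qquad\delta^*=\|z'\|^2-N\|z\|^2,\qquad\|z'\|^2\ge2(N+1)\|z\|^2 .
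\]
Hence $(N+2)\|z\|^2\le\delta^*$. It follows that $\|z\|^2+\|z'\|^2\le2\delta^*$ and $\kappa^2(1-|a|)^2\le\kappa^2\|z\|^2\le\delta^*$. Pointwise, $\sqrt{(u^*)^2+|(u^*)'|^2}$ differs from $|a|\kappa$ by at most $\sqrt{z^2+z'^2}$. Therefore
\[
\big\|\sqrt{(u^*)^2+|(u^*)'|^2}-\kappa\big\|\le(1+\sqrt2)\sqrt{\delta^*}.
\]
By equality of laws and \eqref{eq:PS}, the norm in the statement is at most $\sqrt{\delta-\delta^*}+(1+\sqrt2)\sqrt{\delta^*}\le\sqrt{7\delta}$.
\end{proof}

\subsection{Control of the rays}

Apply Theorem \ref{thm:loc} to $u$. On a nondegenerate ray, let $s_q$ be the maximum point of the density of $\phi_\sharp\mm_q$. On a degenerate ray, let $s_q$ be the value of $\phi$. Define
\[
t:=\phi-s_q\quad\text{on }X_q .
\]
By Lemma \ref{lem:shape}, $t$ takes values in $J$. On a nondegenerate ray, $t_\sharp\mm_q$ has a centred density $h_q$. As in \eqref{eq:abe}, set
\[
\alpha_q:=\kappa^2\int\sin t\cos t\,d\mm_q,\qquad\beta_q:=1-\kappa^2\int\sin^2t\,d\mm_q,\qquad\eps_q:=\pi-|X_q| ,
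\]
where $|X_q|$ is the length of the ray. These numbers and $s_q$ are Borel functions of $\mm_q$, hence measurable in $q$. In particular $t$ is a measurable function, defined almost everywhere on $X$.

\begin{proposition}\label{prop:rays}
We have $\beta_q\ge0$ and
\begin{gather}
N\|u-\kappa\sin t\|_2^2+\big\||\nabla u|-\kappa\cos t\big\|_2^2\le C_0\delta,\label{eq:ra}\\
\int_Q(N\beta_q+\alpha_q^2)\,d\qq\le C_0\delta,\label{eq:rb}\\
\int_Q\eps_q^N\,d\qq\le C\delta .\label{eq:rc}
\end{gather}
\end{proposition}

\begin{proof}
Define
\[
E_q:=\int\Big[|\nabla u|^2-Nu^2+\big(\sqrt{u^2+|\nabla u|^2}-\kappa\big)^2\Big]d\mm_q .
\]
Proposition \ref{prop:amp} gives $\int_QE_q\,d\qq\le8\delta$. So it suffices to prove the three inequalities on each ray, with $E_q$ in place of $\delta$.

On a nondegenerate ray, let $f$ be $u$ viewed as a function of $t$. By \eqref{eq:orient}, it satisfies the hypotheses of Proposition \ref{prop:1d}. Since $|f'|\le|\nabla u|$,
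\[
\big(\sqrt{u^2+|\nabla u|^2}-\sqrt{f^2+f'^2}\big)^2\le(|\nabla u|-|f'|)^2\le|\nabla u|^2-f'^2 .
\]
Using $D\ge0$, we deduce $E\le2E_q$ and $\int(|\nabla u|-|f'|)^2d\mm_q\le E_q$. The claims now follow from \eqref{eq:1da}--\eqref{eq:1dc}.

On a degenerate ray we have $u=t=\alpha_q=0$, $\beta_q=1$ and $\eps_q=\pi$. Here $E_q=|\nabla u|^2+(|\nabla u|-\kappa)^2\ge\kappa^2/2$, and the claims hold as well.
\end{proof}

Let $P$ be a maximum point of $\phi$, and $P'$ a minimum point. Define on all of $X$
\[
r:=\phi(P)-\phi,\qquad e:=\sfd_P-r\ \ge0 .
\]
Let $p_q$ be the endpoint of $X_q$ at which $\phi$ is largest.

\begin{lemma}\label{lem:pole}
On each ray $X_q$,
\[
r(p_q)\le\eps_q,\qquad\Big|r-\Big(\frac\pi2-t\Big)\Big|\le\eps_q,\qquad e\le e(p_q)\le6N\eps_q .
\]
\end{lemma}

\begin{proof}
The interval $\phi(X_q)$ has length $\pi-\eps_q$. It lies both in $[\phi(P'),\phi(P)]$ and in $s_q+J$, and these intervals have length at most $\pi$. Hence $\phi(P)$ and $s_q+\pi/2$ both belong to $[\phi(p_q),\phi(p_q)+\eps_q]$. This proves the first two bounds.

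For $x\in X_q$ we have $\sfd(x,p_q)=r(x)-r(p_q)$, so the triangle inequality gives $e(x)\le e(p_q)$. Both $P$ and $p_q$ are at distance at least $\phi(p_q)-\phi(P')\ge\pi-\eps_q$ from $P'$. By Lemma \ref{lem:anti}, $e(p_q)\le\sfd(P,p_q)\le6N\eps_q$.
\end{proof}

\subsection{Proof of the main estimate}

By Lemma \ref{lem:pole}, $|\sfd_P-(\pi/2-t)|\le(6N+1)\eps_q$ on $X_q$. Together with \eqref{eq:ra}, this gives
\[
\|u-\kappa\cos\sfd_P\|_2^2+\big\||\nabla u|-\kappa\sin\sfd_P\big\|_2^2\le C\delta+C\int_Q\eps_q^2\,d\qq .
\]
If $N\ge2$, H\"older's inequality and \eqref{eq:rc} bound the last integral by $C\delta^{2/N}$. If $N<2$, then $\eps_q^2\le\pi^{2-N}\eps_q^N$, and the integral is at most $C\delta$. This proves both estimates of Theorem \ref{thm:main} for $\delta\le1$. For $\delta>1$, \eqref{eq:main} holds because its left-hand side is at most $1+\kappa$. Optimality is proved in Section \ref{sec:opt}.\qed

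\section{Dimension-free and uniform estimates}\label{sec:further}

We keep the notation of Section \ref{sec:main}.

\subsection{Control of the centres}

For $x\in\R$, let $\bar x$ be the point of $J$ nearest to $x$. By the intermediate value theorem, we can add a constant to $\phi$ so that $\int\sin\bar\phi\,d\mm=0$. Then $\phi$ vanishes somewhere, so $|s_q|\le\pi$. Define $\theta:=\pi/2-\bar\phi$. This is a $1$-Lipschitz function with values in $[0,\pi]$.

\begin{proposition}\label{prop:centres}
We have
\begin{gather}
\int_Qs_q^2\,d\qq\le\frac{C_0\delta}{(N-1)^2},\qquad\|u-\kappa\cos\theta\|_2^2\le\frac{C_0N\delta}{(N-1)^2},\label{eq:centres}\\
\int\cos\theta\,d\mm=0,\qquad0\le1-\kappa^2\|\cos\theta\|_2^2\le C\delta .\label{eq:extremal}
\end{gather}
\end{proposition}

\begin{proof}
The function $v=\cos\theta=\sin\bar\phi$ has zero mean and satisfies $|\nabla v|^2\le1-v^2$. The Lichnerowicz inequality therefore gives $\kappa^2\|v\|_2^2\le1$.

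On $X_q$ we have $v^2\ge\sin^2(t+\bar s_q)$. If $|s_q|\le\pi/2$, this follows from $\sin^2\bar x\ge\sin^2x$. If $s_q>\pi/2$, then $\phi\ge t+\pi/2\ge0$, and we use in addition that $x\mapsto\sin\bar x$ is nondecreasing. The case $s_q<-\pi/2$ is symmetric. With $\sigma_q:=\sin\bar s_q$, the addition formula gives
\begin{align*}
\kappa^2\int v^2d\mm_q&\ge(1-\sigma_q^2)(1-\beta_q)+\sigma_q^2(N+\beta_q)-2|\alpha_q\sigma_q|\\
&\ge1-\beta_q+\frac{N-1}2\sigma_q^2-\frac{2\alpha_q^2}{N-1}.
\end{align*}
Integrating over $Q$ and using \eqref{eq:rb}, we get
\[
\big(1-\kappa^2\|v\|_2^2\big)+\frac{N-1}2\int_Q\sigma_q^2\,d\qq\le\frac{C_0\delta}{N-1}.
\]
Both terms on the left are nonnegative, and $|s_q|\le\pi|\sigma_q|$. This proves \eqref{eq:extremal} and the bound on $s_q$. Finally $t\in J$, so $|v-\sin t|\le|\bar\phi-t|\le|s_q|$ on $X_q$. The remaining bound follows from \eqref{eq:ra}.
\end{proof}

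This proves the estimate in Theorem \ref{thm:two}(i).

\begin{remark}
At the price of a constant depending on $N$, one can use the distance from an ``equator''. Let $\Sigma=\{\phi=0\}$ and $\sfd_\Sigma^\pm=\operatorname{sgn}(\phi)\,\sfd(\cdot,\Sigma)$. On every ray meeting $\Sigma$ we have $\sfd^\pm_\Sigma=\phi$. The other rays satisfy $|s_q|+\eps_q\ge\pi/2$, so their total measure is at most $C\delta$. Hence $\|u-\kappa\sin\sfd_\Sigma^\pm\|_2\le C\delta^{1/2}$.
\end{remark}

\subsection{Uniform control of the potential}

Lemma \ref{lem:pole} and \eqref{eq:rc} give $\|e\|_N\le C\delta^{1/N}$. We now show that the same bound holds pointwise, first under a Lipschitz assumption on $u$.

\begin{proposition}\label{prop:unif}
There is $\delta_0=\delta_0(N)>0$ such that, if $\Lip(u)\le2\kappa$ and $\delta\le\delta_0$, then
\[
\max_Xe\le C\delta^{1/N}.
\]
\end{proposition}

\begin{proof}
Take $\delta_0\le6^{-N}$, and fix $\eps\in(0,1/6]$ with $\delta\le\eps^N$. It suffices to prove $e\le C\eps$. For $R>0$, put
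\[
M(R):=\max\{e(x):r(x)\le R\},\qquad Q_R:=\{q:r(p_q)>R\}.
\]
By Lemma \ref{lem:pole}, $\eps_q>R$ for $q\in Q_R$, while $e\le e(p_q)\le M(R)$ on every other ray. Therefore
\begin{equation}\label{eq:cover}
\mm(B)=\int_{Q_R}\mm_q(B)\,d\qq\qquad\text{for every Borel set }B\subset\{e>M(R)\}.
\end{equation}

\textbf{Step 1: the initial scale.} By \eqref{eq:rc}, some ray has $\eps_q\le C\eps$. Hence
\begin{equation}\label{eq:osc}
\pi-C\eps\le\phi(P)-\phi(P')\le\pi .
\end{equation}
If $r(x)\le R$, then both $x$ and $P$ are at distance at least $\pi-C\eps-R$ from $P'$. Since $e\le\sfd_P$, Lemma \ref{lem:anti} gives
\begin{equation}\label{eq:start}
M(R)\le CR\qquad\text{for }R\ge\eps .
\end{equation}

\textbf{Step 2: densities near the pole.} As in the proof of \eqref{eq:main}, we have $\|u-\kappa\cos r\|_2\le C\delta^\eta$. Suppose that $u(x)=0$ and $r(x)\le1$. The function $\kappa\cos r-u$ is $3\kappa$-Lipschitz and exceeds $\kappa/2$ at $x$, so it exceeds $\kappa/4$ on $B_{1/12}(x)$. For $\delta_0$ small, this contradicts \eqref{eq:BG}. Thus $u$ has no zero in $\{r\le1\}$.

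Every ray contains a zero of $u$. Hence every ray that meets $\{r\le1/2\}$ has length at least $1/2$. On such a ray, Lemmas \ref{lem:shape} and \ref{lem:pole} give
\begin{equation}\label{eq:dens}
h_q(t)\le2N\cos^{N-1}t\le2N(r+\eps_q)^{N-1}.
\end{equation}

\textbf{Step 3: from $R$ to $2R$.} Let $\eps\le R\le1/6$, and suppose that $b:=M(2R)-M(R)>0$. Choose $x$ with $r(x)\le2R$ and $e(x)=M(2R)$. By \eqref{eq:start}, we can choose $c=c(N)$ so that $\rho:=cb\le\min\{R,b/2\}$. Since $e$ is $2$-Lipschitz and $r$ is $1$-Lipschitz,
\[
B:=B_\rho(x)\subset\{e>M(R)\}\cap\{r\le3R\}.
\]
A ray meets $B$ in a set of diameter at most $2\rho$. For $q\in Q_R$ we have $r+\eps_q\le4\eps_q$ on $B$, so \eqref{eq:dens} gives
\[
\mm_q(B)\le C\rho\,\eps_q^{N-1}\le C\rho\,\eps_q^N/R .
\]
By \eqref{eq:BG}, \eqref{eq:cover} and \eqref{eq:rc}, it follows that $\rho^N\le C\rho\,\eps^N/R$. In other words,
\begin{equation}\label{eq:step}
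M(2R)-M(R)\le C\eps\,(\eps/R)^{1/(N-1)} .
\end{equation}

\textbf{Step 4: conclusion.} Let $R_*$ be the first number of the form $2^j\eps$ that exceeds $1/6$. Starting from \eqref{eq:start} and summing \eqref{eq:step} over the preceding scales, we obtain
\[
M(R_*)\le C\eps+C\eps\sum_{j\ge0}2^{-j/(N-1)}\le C\eps .
\]
Let $b:=\max e-M(R_*)$. The open ball of radius $b/2$ around a maximum point of $e$ lies in $\{e>M(R_*)\}$. By \eqref{eq:BG}, \eqref{eq:cover} and \eqref{eq:rc}, we get $cb^N\le\qq(Q_{R_*})\le C\eps^N$. Thus $\max e\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
We prove the statement with the additional property that $\theta$ satisfies \eqref{eq:extremal}. If $\delta$ exceeds a constant depending on $N$, we may take $\theta\equiv\pi/2$ and arbitrary points. So we assume that $\delta$ is small.

Suppose first that $\Lip(u)\le2\kappa$, and take $\theta,P,P'$ as above. By Lemma \ref{lem:pole}, $|\phi(P)-\pi/2|\le\eps_q+|s_q|$ for almost every $q$. Integrating and using \eqref{eq:rc} and \eqref{eq:centres}, we get $|\phi(P)-\pi/2|\le C\delta^\eta$. Since $\sfd_P$ takes values in $[0,\pi]$, Proposition \ref{prop:unif} gives
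\[
|\theta-\sfd_P|\le|\pi/2-\phi-\sfd_P|\le e+|\phi(P)-\pi/2|\le C\delta^\eta .
\]
The same proposition, applied to $-u$ and $-\phi$, shows that $e':=\sfd_{P'}-(\phi-\phi(P'))$ satisfies $0\le e'\le C\delta^{1/N}$. We have $\sfd_P+\sfd_{P'}=e+e'+\phi(P)-\phi(P')$, so the last estimate in (ii) follows from \eqref{eq:osc}.

For a general $u$, let $v=\cos\theta$ be the function given by Proposition \ref{prop:centres}, and put $u_1:=v/\|v\|_2$. From \eqref{eq:centres}, \eqref{eq:extremal} and $|\nabla v|^2\le1-v^2$, we see that $u_1$ is admissible and
\[
\Lip(u_1)\le2\kappa,\qquad\delta(u_1)\le C\delta,\qquad\|u-u_1\|_2\le C\delta^{1/2}.
\]
The function and the points provided by the first case for $u_1$ therefore also serve for $u$.
\end{proof}

\subsection{Stronger norms on $\RCD$ spaces}

Let $X$ be an $\RCD(N-1,N)$ space. We use the following standard facts.
\begin{itemize}
\item The slope of a Lipschitz function equals its minimal weak upper gradient almost everywhere \cite{Ch}. Hence
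\[
\cE(f,g):=\int\langle\nabla f,\nabla g\rangle\,d\mm-N\int fg\,d\mm+N\int f\,d\mm\int g\,d\mm
\]
is a symmetric bilinear form on Lipschitz functions. By the Lichnerowicz inequality, $\cE(f):=\cE(f,f)\ge0$.
\item The heat semigroup $H_s$ is linear, symmetric and positivity preserving, and for $s>0$ it maps bounded functions to Lipschitz functions \cite{AGS}. The heat kernel bounds of \cite{JLZ} and \eqref{eq:BG} give $\|H_1f\|_\infty\le C\|f\|_1$.
\item The Laplacian comparison $\Delta\sfd_x\le(N-1)\cot\sfd_x$ holds weakly on $\{0<\sfd_x<\pi\}$ \cite{Gi,CM20}. Testing it with $\psi\,(\sin\sfd_x-\sigma)^+$ and letting $\sigma\downarrow0$, we obtain
\begin{equation}\label{eq:lap}
\int\langle\nabla\cos\sfd_x,\nabla\psi\rangle\,d\mm\le N\int\psi\cos\sfd_x\,d\mm\qquad\text{for all Lipschitz }\psi\ge0 .
\end{equation}
\end{itemize}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:RCD}]
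Take $\theta,P,P'$ from Theorem \ref{thm:two}(ii), with \eqref{eq:extremal}. Put $v=\cos\theta$, $w=\cos\sfd_P$ and $z=w-v$. Then
\[
\|z\|_\infty\le C\delta^\eta,\qquad\cE(v)\le C\delta,\qquad\|u-\kappa w\|_2\le C\delta^\eta,\qquad\int w\,d\mm=\int z\,d\mm .
\]
Choosing $\psi=z+\|z\|_\infty$ in \eqref{eq:lap} gives $\cE(w,z)\le2N\|z\|_\infty^2$. Therefore
\[
\cE(z)=\cE(w,z)-\cE(v,z)\le2N\|z\|_\infty^2+\tfrac12\cE(v)+\tfrac12\cE(z),
\]
so $\cE(z)\le C\delta^{2\eta}$. Since $\sqrt{\cE}$ is a seminorm and $\cE(u)=\delta$, we conclude that
\[
\int|\nabla(u-\kappa w)|^2d\mm\le\cE(u-\kappa v-\kappa z)+N\|u-\kappa w\|_2^2\le C\delta^{2\eta}.
\]

Now let $u$ be an eigenfunction, so that $u=\exp(N+\delta)H_1u$. For Lipschitz $\psi\ge0$, applying \eqref{eq:lap} to $H_s\psi$ shows that $s\mapsto\exp(Ns)\int\psi H_sw\,d\mm$ is nondecreasing. Hence $w\le\exp(N)H_1w$, and
\[
\kappa w-u\le\exp(N)\big[H_1(\kappa w-u)-(\exp\delta-1)H_1u\big]\le C\|\kappa w-u\|_1+C\delta\le C\delta^\eta .
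\]
Put $w'=\cos\sfd_{P'}$. Theorem \ref{thm:two}(ii) gives $\|w+w'\|_\infty\le C\delta^{1/N}$, so $\|\kappa w'+u\|_1\le C\delta^\eta$. The same argument, applied to $w'$ and $-u$, yields $\kappa w'+u\le C\delta^\eta$. Therefore $u-\kappa w\le C\delta^\eta$ as well.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

All the spaces in this section are $\RCD(N-1,N)$. The three examples together prove the optimality assertions of Theorems \ref{thm:main}, \ref{thm:two} and \ref{thm:RCD}.

\subsection{The exponent cannot exceed $1/2$}

On $(J,\mm_N)$, let $\psi$ be the positive multiple of $\kappa^2\sin^2-1$ with unit norm. It is the second eigenfunction. For small $\tau>0$, the function
\[
u_\tau=\frac{\kappa\sin+\tau\psi}{\sqrt{1+\tau^2}}
\]
is admissible, and $\delta(u_\tau)\le(N+2)\tau^2$.

Put $\Lambda f:=f'\cos+f\sin$. Then $\Lambda(\kappa\sin)=\kappa$, and $\Lambda\psi$ is a positive multiple of $\sin t\,(N+\kappa^2\cos^2t)$. If $\theta$ is $1$-Lipschitz and $v=\kappa\cos\theta$, then $\Lambda v\le\sqrt{v^2+v'^2}\le\kappa$ almost everywhere. Fix a nonzero smooth function $\chi\ge0$ with compact support in $(0,\pi/2)$. Integrating by parts for the second inequality, we find
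\[
c\tau-C\tau^2\le\int\chi\,\Lambda(u_\tau-v)\,dt\le C\|u_\tau-v\|_2 .
\]
Thus $\|u_\tau-\kappa\cos\theta\|_2\ge c\tau$ for small $\tau$ and every $1$-Lipschitz $\theta$, in particular for every $\theta=\sfd_P$. No exponent larger than $1/2$ is therefore possible.

\subsection{The exponent cannot exceed $1/N$}

Let $0<\eps<1/2$ and $b=\pi/2-\eps$. Let $X_\eps=[-b,b]$, with the probability measure proportional to $\cos^{N-1}t\,dt$. The test function $\sin$ has zero mean, and
\[
\int_{-b}^b(\cos^2-N\sin^2)\cos^{N-1}dt=2\sin b\cos^Nb\le2\eps^N .
\]
On the other hand, for every $P\in X_\eps$,
\[
\int\cos\sfd_P\,d\mm=\cos P\int\cos t\,d\mm\ge c\sin\eps .
\]
We have therefore shown that
\begin{equation}\label{eq:example}
\lambda_1-N\le C\eps^N,\qquad\min_P\int\cos\sfd_P\,d\mm\ge c\,\eps .
\end{equation}
A normalized first eigenfunction $u$ has zero mean and deficit $\lambda_1-N$. By \eqref{eq:example}, $\|u-\kappa\cos\sfd_P\|_1\ge c\eps$ for every $P$. Letting $\eps\to0$ rules out every exponent larger than $1/N$, even for eigenfunctions and even in $L^1$.

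\subsection{Smooth examples}

Let $N\ge2$ be an integer, and fix $\eps$ and $b$ as above. For small $a>0$, consider $\min\{a\cos t,\sin(b-|t|)\}$ on $[-b,b]$. Smooth its two corners by convolution with an even kernel $\varrho\ge0$ of sufficiently small support, normalized by $\int\varrho\cos=1$. This operation leaves solutions of $f''+f=0$ unchanged and preserves the inequality $f''+f\le0$. We obtain a smooth even function $f_a$ such that
\[
f_a''+f_a\le0,\qquad0<f_a\le a\cos t\ \text{ on }(-b,b),\qquad f_a=\sin(b-|t|)\ \text{ near }\pm b ,
\]
and $f_a/a\to\cos$ on $(-b,b)$ as $a\to0$.

The metric $dt^2+f_a^2\,g_{\mathbb S^{N-1}}$ is smooth on $\mathbb S^N$. On $[0,b]$ we have $f_a'\le0$, so $f_a^2+f_a'^2$ is nondecreasing there, and its final value is $1$. Hence $-f_a''/f_a\ge1$ and $(1-f_a'^2)/f_a^2\ge1$, which means that all sectional curvatures are at least $1$.

The distance of two points $x,y$ differs from $|t(x)-t(y)|$ by at most $\pi a$. The law of $t$ under the normalized volume converges to the measure of $X_\eps$ as $a\to0$. So the Rayleigh quotient of $\sin t$ and the quantity $\min_P\int\cos\sfd_P\,d\mm$ converge to their values on $X_\eps$. For $a$ small enough in terms of $\eps$, both inequalities in \eqref{eq:example} therefore hold on this smooth sphere, with slightly changed constants. Since $\eta=1/N$ for $N\ge2$, this completes the proof of Theorem \ref{thm:main}.

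\end{document}
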